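\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\defi}{\operatorname{def}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}

\title{Hadwiger--Debrunner and Kalai--Meshulam for continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmsen \& Hubard have asked which Helly type theorems remain true if the convex sets lie in a space of arbitrary dimension and are pierced by fibers of a continuous map to a $d$-dimensional space. We prove that the matroidal colorful Helly theorem of Kalai \& Meshulam does, which they left open.

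We also solve their $(p,q)$ problem throughout the Hadwiger--Debrunner range $(d-1)p<d(q-1)$, and determine the optimal number of fibers up to an additive error of one: $p-q+2$ fibers suffice, and $p-q+1$ may be needed. The same bound holds for good covers and for $d$-Leray complexes. All this follows from one lemma, which extracts a highly structured subfamily of $dt+1$ sets from the failure of piercing by $t$ fibers.
\end{abstract}

\section{Introduction}

A family of at least $p$ sets has the \emph{$(p,q)$ property} if among any $p$ of its members some $q$ have a common point. Hadwiger \& Debrunner \cite{HD} proved in 1957 that a finite family of convex sets in $\R^d$ with this property can be pierced by $p-q+1$ points, provided that $(d-1)p<d(q-1)$. The case $p=q=d+1$ is Helly's theorem, which is known to be topological in nature. The usual proof for $p>q$, in contrast, sweeps $\R^d$ by a hyperplane, and so depends on the linear structure. Section~\ref{sec:history} reviews this background.

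We replace the sweep by a trace formula. Instead of choosing $t$ piercing points one after the other, we treat them as a single point of a target space of dimension $dt$. Suppose that any $d$ of the sets intersect, but no such point pierces the family. Then the trace formula produces a simplex on $dt+1$ of the sets, together with $t$ constant $d$-forms on it that vanish on the faces of the nerve and have nonzero product. By the pigeonhole principle, no face of the nerve contains all but $t-1$ vertices of this simplex. This is carried out in Sections~\ref{sec:models} and~\ref{sec:critical}.

The argument works in the \emph{overlap} setting of Holmsen \& Hubard \cite{HH}, where convex sets in $\R^n$ are pierced by fibers of a continuous map to a $d$-dimensional space. In Section~\ref{sec:HD} we show that $p-q+2$ fibers suffice in the Hadwiger--Debrunner range, and that $p-q+1$ suffice if any $d$ of the sets intersect. In Section~\ref{sec:matroid} we prove the overlap version of the Kalai--Meshulam theorem \cite{KM}, as the case $t=1$ of a theorem about $t$ fibers. Each of these results also holds for $d$-Leray complexes.

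Two things are not achieved here. We make no claim about pairs $(p,q)$ outside the Hadwiger--Debrunner range, and inside it we do not decide between $p-q+1$ and $p-q+2$.

\section{A short history of piercing theorems}\label{sec:history}

Throughout, $d\ge1$, and families are finite, indexed, and consist of nonempty sets. Our starting point is the following result \cite{HD}.

\begin{itemize}
\item[] \textsc{Hadwiger--Debrunner theorem.} \emph{Let $p\ge q$ and $(d-1)p<d(q-1)$. Every family of convex sets in $\R^d$ with the $(p,q)$ property can be pierced by $p-q+1$ points.}
\end{itemize}

\noindent
The number is optimal, as is shown by $p-q$ distinct points together with $q$ copies of a further point. Alon \& Kleitman \cite{AK} obtained a finite bound for all $p\ge q>d$; see Keller, Smorodinsky \& Tardos \cite{KST} for improved estimates.

How much of this depends on convexity? A simplicial complex is \emph{$d$-Leray} if its induced subcomplexes have vanishing reduced rational homology in all degrees $\ge d$. Nerves of open good covers in $\R^d$ are examples. Alon, Kalai, Matou\v{s}ek \& Meshulam \cite{AKMM} extended the Alon--Kleitman theorem to $d$-Leray complexes, with bounds far larger than $p-q+1$. The sweep is not available here: its combinatorial form is Wegner's $d$-collapsibility \cite{Wegner}, which can fail for good covers, as Tancer \cite{Tancer} showed. Lov\'asz's colorful Helly theorem (see \cite{Barany}), on the other hand, extends without loss, and the colors may even be replaced by a matroid \cite{KM}.

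\begin{itemize}
\item[] \textsc{Kalai--Meshulam theorem.} \emph{If a $d$-Leray complex on $V$ contains all independent sets of a matroid on $V$, then it has a face whose complement has rank at most $d$.}
\end{itemize}

\noindent
There is a second way to give up linearity: keep the sets convex, in a space of any dimension, and pierce their images under a continuous map. Karasev's topological centerpoint theorem \cite{Karasev} is of this kind. Holmsen \& Hubard \cite[Theorem 1]{HH} recently proved the following.

\begin{itemize}
\item[] \textsc{Overlap colorful Helly theorem.} \emph{Let $F_1,\dots,F_{d+1}$ be families of compact convex sets in $\R^n$ such that any choice of one set from each family has a common point. Then every continuous map from $\R^n$ to a $d$-dimensional simplicial complex has a fiber that meets all members of some $F_i$.}
\end{itemize}

\noindent
The images need not form a good cover, so results on Leray complexes do not apply to them directly. Holmsen \& Hubard leave open the extension to matroids \cite[after Corollary 4]{HH}. They also ask \cite[Problem 6]{HH} whether, for $p\ge q>d$ and maps to $\R^d$, a family with the $(p,q)$ property can be pierced by a number of fibers that depends only on $p$, $q$ and $d$.

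\section{Complexes with a $d$-dimensional model}\label{sec:models}

Let $K$ be a simplicial complex with finite vertex set $V$. We write $K[W]$ for the subcomplex induced on $W\subseteq V$, and $\Delta$ for the full simplex on $V$. Chains and homology have rational coefficients. We treat two settings at once.

\begin{itemize}
\item[(A)] $K$ is the nerve of a family $(C_v)_{v\in V}$ of convex sets in $\R^n$, and $f\colon\R^n\to X$ is a continuous map to a metric space of covering dimension at most $d$. A set $W\subseteq V$ is \emph{pierceable} if a single fiber of $f$ meets $C_v$ for all $v\in W$.
\item[(B)] $K$ is $d$-Leray. A set $W\subseteq V$ is \emph{pierceable} if it is a face of $K$.
\end{itemize}

\noindent
In both settings all faces of $K$ are pierceable, and both settings are inherited by induced subcomplexes. Beyond this we only need the following structure.

\begin{definition}[Models]
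A \emph{$d$-model} of $K$ consists of a finite-dimensional augmented chain complex $Y$ in degrees $0,\dots,d$ with a distinguished homogeneous basis, whose elements we call \emph{cells}, a \emph{label} $\lambda(e)\subseteq V$ for each cell $e$, and an augmentation preserving chain map $h\colon C_*(\Delta)\to Y$, such that
\begin{itemize}
\item[(M1)] if the cell $e'$ occurs in $\partial e$, then $\lambda(e)\subseteq\lambda(e')$, and
\item[(M2)] if $\tau\in K$ and the cell $e$ occurs in $h(\tau)$, then $\tau\cap\lambda(e)\ne\emptyset$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:model}
In both settings, $K$ has a $d$-model all of whose labels are pierceable.
\end{lemma}

\begin{proof}
\emph{Setting (A).} We first map the nerve to $\R^n$, as in \cite[Lemma 14]{HH}. For each nonempty $\sigma\subseteq V$ choose a point $x_\sigma\in\R^n$, with $x_\sigma\in\bigcap_{v\in\sigma}C_v$ whenever $\sigma\in K$. Let $g\colon\Delta\to\R^n$ send the barycenter of $\sigma$ to $x_\sigma$ and be affine on the simplices of the barycentric subdivision $\sd\Delta$. Let $D_v$ be the union of the simplices of $\sd K$ given by chains $\sigma_0\subset\dots\subset\sigma_k$ with $v\in\sigma_0$. By convexity, $g(D_v)\subseteq C_v$. Hence $S_v=fg(D_v)$ is a compact subset of $f(C_v)$.

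The space $Z=fg(\Delta)$ is compact and has dimension at most $d$. Each $z\in Z$ has an open neighborhood that meets only those $S_v$ that contain $z$. Refine these neighborhoods to a finite open cover $\mathcal O$ of $Z$ of multiplicity at most $d+1$. For each $O\in\mathcal O$ the set $\lambda(O)=\{v: O\cap S_v\neq\emptyset\}$ is then pierceable. Let $Y$ be the chain complex of the nerve of $\mathcal O$, and give the cell $\{O_0,\dots,O_a\}$ the label $\lambda(O_0)\cap\dots\cap\lambda(O_a)$. These labels are pierceable and satisfy (M1).

Take an iterated barycentric subdivision $\Delta'$ of $\sd\Delta$ so fine that $fg$ maps the closed star of each vertex $w$ into some $O(w)\in\mathcal O$. Then $w\mapsto O(w)$ is a simplicial map to the nerve of $\mathcal O$. Let $h$ be the induced chain map, precomposed with the subdivision operator. If $\tau\in K$ and $e$ occurs in $h(\tau)$, then $e$ is the image of a simplex $\rho$ of $\Delta'$ that lies in $\tau$. Such a simplex lies in $D_v$ for some $v\in\tau$. Thus $fg(\rho)\subseteq S_v\cap O(w)$ for every vertex $w$ of $\rho$, and so $v\in\lambda(e)$. This is (M2).

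\smallskip
\emph{Setting (B).} We use two standard facts. First, in a $d$-Leray complex $\widetilde H_j(\lk\sigma)=0$ for all faces $\sigma$ and all $j\ge d$; see \cite{KM2}. Second, if subcomplexes of an augmented chain complex are spanned by cells, and each intersection of them is zero or acyclic, then their sum has the reduced homology of their nerve. This is the homological nerve lemma, a consequence of the Mayer--Vietoris sequence.

All labels will be faces of $K$. Let $Y_\sigma$ denote the span of the cells whose labels contain $\sigma$. We go through the faces $\sigma\in K$ by decreasing size, ending with $\emptyset$, and create cells with label $\sigma$ so that $Y_\sigma$ becomes acyclic.

When we reach $\sigma$, consider the sum $Y'_\sigma$ of the complexes $Y_{\sigma\cup\{v\}}$ over the vertices $v$ of $\lk\sigma$. The intersection of those with $v\in\rho$ is $Y_{\sigma\cup\rho}$, which is acyclic if $\rho\in\lk\sigma$ and zero otherwise. Hence $\widetilde H_j(Y'_\sigma)\cong\widetilde H_j(\lk\sigma)$, and this vanishes unless $-1\le j\le d-1$. Choose cycles that represent a basis of $\widetilde H_j(Y'_\sigma)$, and for each of them adjoin a $(j+1)$-cell with label $\sigma$ that has this cycle as its boundary. (For $j=-1$ this means a $0$-cell of augmentation $1$.) Now $Y_\sigma$ is acyclic. The final complex $Y=Y_\emptyset$ lives in degrees $0,\dots,d$ and satisfies (M1).

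To a nonempty $\tau\in K$ assign the subcomplex $\sum_{v\in\tau}Y_{\{v\}}$, which is acyclic by the nerve lemma. To $\tau\notin K$ assign $Y$. This assignment is monotone, so the acyclic carrier theorem \cite[\S13]{Munkres} provides an augmentation preserving chain map $h$ carried by it. This map satisfies (M2).
\end{proof}

The complex built in setting (B) is essentially the minimal free resolution of the Alexander dual of the Stanley--Reisner ideal of $K$. Fl{\o}ystad \cite{Floystad} has related such resolutions to the colorful Helly theorem.

\section{Critical sets}\label{sec:critical}

\begin{definition}[Deficiency, critical sets]
The \emph{deficiency} $\defi(A)$ of $A\subseteq V$ is the least number of elements that must be removed from $A$ to obtain a face of $K$. A set $A$ of size $dt+1$ is \emph{$t$-critical} if for \emph{every} $v\in A$ the set $A\setminus\{v\}$ can be partitioned into $d$-element sets $\sigma_1,\dots,\sigma_t$ such that $\sigma_i\cup\{v\}\notin K$ for all $i$.
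\end{definition}

Deficiency is monotone under inclusion, and for disjoint sets $A$ and $B$ we have
\begin{equation}\label{eq:super}
\defi(A\cup B)\ \ge\ \defi(A)+\defi(B).
\end{equation}

\begin{lemma}\label{lem:pigeon}
A $t$-critical set has deficiency at least $t$.
\end{lemma}

\begin{proof}
Let $\rho\subseteq A$ be a face of $K$ of maximal size, and take the partition that belongs to some $v\in\rho$. None of the $t$ disjoint sets $\sigma_i$ is contained in $\rho$.
\end{proof}

To find critical sets we use Whitney forms \cite[Chapter IV, \S27]{Whitney}. Let $(x_v)_{v\in V}$ now denote the barycentric coordinates on $\Delta$. The linear map $\mathcal W$ from simplicial cochains to differential forms on $\Delta$ sends the cochain dual to $[v_0,\dots,v_a]$ to
\[
a!\sum_{j=0}^a(-1)^j\,x_{v_j}\,\mathrm dx_{v_0}\wedge\dots\wedge\widehat{\mathrm dx_{v_j}}\wedge\dots\wedge \mathrm dx_{v_a}.
\]
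It satisfies $\mathcal W(\delta c)=\mathrm d\mathcal W(c)$, $\int_\tau\mathcal W(c)=c(\tau)$, and $\mathcal W(1)=1$. Moreover, if $c$ vanishes on all faces of a simplex $A$, then $\mathcal W(c)$ restricts to zero on $A$.

We call a complex \emph{$k$-acyclic} if it has a vertex and its reduced homology vanishes in all degrees $\le k$.

\begin{lemma}[Key lemma]\label{lem:key}
Let $K$ have a $d$-model, let $t\ge1$, and let $M\subseteq\Delta$ be a subcomplex such that
\begin{itemize}
\item[\rm(i)] every face of $M$ with at most $d$ vertices belongs to $K$, and
\item[\rm(ii)] for all cells $e_1,\dots,e_t$ the complex $M[V\setminus(\lambda(e_1)\cup\dots\cup\lambda(e_t))]$ is $(dt-1)$-acyclic.
\end{itemize}
Then some face of $M$ is $t$-critical.
\end{lemma}

\begin{proof}
The complex $P=Y^{\otimes t}$ is augmented and lives in degrees $0,\dots,dt$. For a basis element $e=e_1\otimes\dots\otimes e_t$ put $U(e)=V\setminus\bigcup_i\lambda(e_i)$. We construct chain maps in both directions between $P$ and $C_*(\Delta)$.

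\smallskip
\emph{The map $\varphi\colon P\to C_*(\Delta)$.} If $e'$ occurs in $\partial e$, then $U(e')\subseteq U(e)$ by (M1). We choose $\varphi(e)\in C_*(M[U(e)])$ by induction on the degree. In degree $0$ take a vertex of $M[U(e)]$, multiplied by the augmentation of $e$. In degree $k$, where $1\le k\le dt$, the chain $\varphi(\partial e)$ is a reduced $(k-1)$-cycle of $M[U(e)]$. By (ii) it bounds there, and we let $\varphi(e)$ be a filling. This gives an augmentation preserving chain map.

\smallskip
\emph{The map $\psi\colon C_*(\Delta)\to P$.} For homogeneous cochains $\alpha_1,\dots,\alpha_t$ of $Y$ and an oriented face $A$ of $\Delta$ of dimension $\sum_i\deg\alpha_i$ put
\[
\Psi(\alpha_1\otimes\dots\otimes\alpha_t)(A)=\int_A\mathcal W(h^*\alpha_1)\wedge\dots\wedge\mathcal W(h^*\alpha_t).
\]
Identify $P^*$ with $(Y^*)^{\otimes t}$ by means of the dual bases. Its differential then obeys the same Leibniz rule as the exterior derivative, so by Stokes' theorem $\Psi\colon P^*\to C^*(\Delta)$ is a cochain map. It sends the augmentation to the constant cochain $1$. Hence its transpose $\psi$ is an augmentation preserving chain map.

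\smallskip
\emph{The trace.} The composition $\varphi\psi$ induces the identity on $H_0(\Delta)=\Q$, and $\Delta$ has no other homology. By the Hopf trace formula \cite[\S22]{Munkres}, the alternating sum of the traces of $\varphi\psi$ on the chain groups is $1$. So some face $A$ occurs in $\varphi\psi(A)$. Consequently there is a basis element $e=e_1\otimes\dots\otimes e_t$ such that $e$ occurs in $\psi(A)$ and $A$ occurs in $\varphi(e)$. The latter implies that $A\in M$ and that $A$ is disjoint from all $\lambda(e_i)$.

Let $c_i(\tau)$ be the coefficient of $e_i$ in $h(\tau)$, and let $\omega_i$ be the restriction of $\mathcal W(c_i)$ to $A$. Since $e$ occurs in $\psi(A)$, we have
\begin{equation}\label{eq:nonzero}
\int_A\omega_1\wedge\dots\wedge\omega_t\neq0,
\end{equation}
whereas (M2) gives
\begin{equation}\label{eq:vanish}
c_i(\tau)=0\qquad\text{for all }\tau\in K[A].
\end{equation}

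\smallskip
\emph{The set $A$ is critical.} If some $e_i$ had degree less than $d$, then by (i) and \eqref{eq:vanish} the cochain $c_i$ would vanish on all faces of $A$. Then $\omega_i=0$, contrary to \eqref{eq:nonzero}. So all $e_i$ have degree $d$, and $|A|=dt+1$.

As $Y$ vanishes in degree $d+1$, each $c_i$ is a cocycle on $\Delta$, and therefore a coboundary $\delta b_i$. The form $\mathcal W(b_i)$ has affine coefficients, so $\omega_i$ has constant coefficients. In particular, for distinct vertices $v,u_1,\dots,u_d$ of $A$,
\[
\omega_i(u_1-v,\dots,u_d-v)=d!\,c_i([v,u_1,\dots,u_d]).
\]
Fix any $v\in A$. The vectors $u-v$ with $u\in A\setminus\{v\}$ form a basis of the tangent space of $A$. By \eqref{eq:nonzero}, the constant form $\omega_1\wedge\dots\wedge\omega_t$ has a nonzero value on this basis. This value is
\[
(d!)^t\sum\pm\,c_1(\sigma_1\cup\{v\})\cdots c_t(\sigma_t\cup\{v\}),
\]
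where the sum runs over the ordered partitions of $A\setminus\{v\}$ into $d$-element sets $\sigma_1,\dots,\sigma_t$. Some summand is nonzero, and for this partition \eqref{eq:vanish} shows that no $\sigma_i\cup\{v\}$ lies in $K$.
\end{proof}

The simplest choice of $M$ already gives a local criterion for piercing.

\begin{theorem}[Critical subfamilies]\label{thm:critical}
In setting {\rm(A)} or {\rm(B)}, assume that all sets of at most $d$ vertices are faces of $K$, and let $t\ge1$. Then $V$ is a union of $t$ pierceable sets, or it contains a $t$-critical set.
\end{theorem}

\begin{proof}
Take the model from Lemma~\ref{lem:model} and $M=\Delta$. If no $t$ labels cover $V$, then the complexes in condition (ii) of Lemma~\ref{lem:key} are nonempty simplices, and the lemma applies.
\end{proof}

\begin{example}
For intervals on a line, a $t$-critical set consists of $t+1$ pairwise disjoint intervals, and we recover Gallai's theorem. Any $dt+1$ hyperplanes in general position in $\R^d$ form a $t$-critical set. They need $t+1$ points, while $t$ points pierce every proper subfamily. So smaller subfamilies cannot serve as witnesses in Theorem~\ref{thm:critical}.
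\end{example}

\section{The Hadwiger--Debrunner theorem for continuous maps}\label{sec:HD}

\begin{lemma}\label{lem:local}
In setting {\rm(A)} or {\rm(B)}, let $t\ge1$ and assume that every set of at most $dt+1$ vertices has deficiency at most $t-1$. Then $V$ is a union of $t+1$ pierceable sets. If all sets of at most $d$ vertices are faces of $K$, then $t$ pierceable sets suffice.
\end{lemma}

\begin{proof}
The second claim follows from Theorem~\ref{thm:critical} and Lemma~\ref{lem:pigeon}.

For the first claim, choose a maximal collection of pairwise disjoint nonfaces of size at most $d$. Let $k$ be their number, $R$ their union, and $r=\defi(R)$. By \eqref{eq:super}, any $t$ of these nonfaces would form a set of size at most $dt$ and deficiency at least $t$. So $k\le t-1$. Hence the hypothesis applies to $R$, and with \eqref{eq:super} we get $k\le r\le t-1$. In particular $|R|\le dr$.

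By maximality, all subsets of $W=V\setminus R$ of size at most $d$ are faces. If $A\subseteq W$ has at most $d(t-r)+1$ elements, then $|A\cup R|\le dt+1$, and \eqref{eq:super} gives $\defi(A)\le t-r-1$. By the second claim, applied to $K[W]$, the set $W$ is a union of $t-r$ pierceable sets. The set $R$ is the union of one face and $r$ vertices. Altogether we have used $t+1$ sets.
\end{proof}

\begin{theorem}[Overlap Hadwiger--Debrunner]\label{thm:overlapHD}
Let $p\ge q$ and $(d-1)p<d(q-1)$. Let $F$ be a family of convex sets in $\R^n$ with the $(p,q)$ property, and let $f$ be a continuous map from $\R^n$ to a metric space of dimension at most $d$. Then there are $p-q+2$ fibers of $f$ whose union meets every member of $F$. If any $d$ members of $F$ have a common point, then $p-q+1$ fibers suffice.
\end{theorem}

\begin{theorem}[Topological Hadwiger--Debrunner]\label{thm:LerayHD}
Let $p\ge q$ and $(d-1)p<d(q-1)$. Let $K$ be a $d$-Leray complex with at least $p$ vertices, in which every set of $p$ vertices contains a face with $q$ vertices. Then $p-q+2$ faces of $K$ cover all vertices. If any $d$ vertices form a face, then $p-q+1$ faces suffice.
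\end{theorem}

\begin{proof}[Proof of both theorems]
With $t=p-q+1$, the inequality $(d-1)p<d(q-1)$ is equivalent to $p\ge dt+1$. Thus every set of at most $dt+1$ vertices lies in a set of $p$ vertices, and so has deficiency at most $p-q=t-1$. Apply Lemma~\ref{lem:local}.
\end{proof}

The example from Section~\ref{sec:history}, with $f$ the identity of $\R^d$, shows that in both theorems $p-q+2$ cannot be replaced by anything smaller than $p-q+1$. Theorem~\ref{thm:LerayHD} says in particular that $p-q+2$ points pierce every open good cover in $\R^d$ with the $(p,q)$ property, for $(p,q)$ in this range.

As an application, we extend Karasev's topological centerpoint theorem \cite{Karasev}, which is the case $t=1$, to several fibers.

\begin{corollary}\label{cor:center}
Let $f$ be a continuous map from a simplex with $m$ vertices to a metric space of dimension at most $d$, and let $t\ge1$. Then there are $t$ fibers of $f$ whose union meets every face with more than $\bigl(1-\frac{t}{dt+1}\bigr)m$ vertices.
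\end{corollary}

\begin{proof}
Extend $f$ to the ambient space by a retraction onto the simplex. Each of the faces in question omits fewer than $\frac{tm}{dt+1}$ vertices. Hence any $d$ of them share a vertex. Given at most $dt+1$ of them, there are fewer than $tm$ omissions in total, so some vertex is omitted by at most $t-1$ of them. Now use the second claim of Lemma~\ref{lem:local}.
\end{proof}

\begin{question}
Do Theorems~\ref{thm:overlapHD} and~\ref{thm:LerayHD} hold with $p-q+1$ also in the presence of nonfaces of size at most $d$?
\end{question}

\section{Matroidal and colored versions}\label{sec:matroid}

We now take for $M$ the independence complex of a matroid. In this situation small nonfaces cost nothing, since they can be contracted.

\begin{theorem}[Matroidal Hadwiger--Debrunner]\label{thm:matroid}
In setting {\rm(A)} or {\rm(B)}, let $t\ge1$, and let $M$ be a matroid on $V$ in which every independent set of size at most $dt+1$ has deficiency at most $t-1$. Then there are $t$ pierceable sets such that the complement of their union has rank at most $dt$.
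\end{theorem}

\begin{proof}
We use induction on $t$. Assume first that all independent sets of size at most $d$ are faces of $K$; for $t=1$ this holds by hypothesis. Take the model from Lemma~\ref{lem:model}. If the conclusion fails, then the complement $U$ of the union of any $t$ labels has rank at least $dt+1$. The independence complex of a matroid of rank $r\ge1$ is $(r-2)$-acyclic \cite{Bjorner}, so $M[U]$ is $(dt-1)$-acyclic. By Lemmas~\ref{lem:key} and~\ref{lem:pigeon}, some independent set of size $dt+1$ has deficiency at least $t$, a contradiction.

Otherwise $t\ge2$, and there is an independent nonface $\sigma$ with $|\sigma|\le d$. Let $A\subseteq V\setminus\sigma$ be independent in the contraction $M/\sigma$, with $|A|\le d(t-1)+1$. Then $A\cup\sigma$ is independent in $M$ and has size at most $dt+1$, so $\defi(A)\le t-2$ by \eqref{eq:super}. By induction, $t-1$ pierceable sets cover all of $V\setminus\sigma$ except for a set $U$ of rank at most $d(t-1)$ in $M/\sigma$. The rank of $U\cup\sigma$ in $M$ is at most $d(t-1)+|\sigma|\le dt$.
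\end{proof}

For $t=1$, setting (B) is the Kalai--Meshulam theorem, and setting (A) is the extension that was left open in \cite{HH}.

\begin{theorem}[Overlap Kalai--Meshulam]\label{thm:overlapKM}
Let $M$ be a matroid on $V$, and let $(C_v)_{v\in V}$ be convex sets in $\R^n$ such that $\bigcap_{v\in A}C_v\ne\emptyset$ for every independent set $A$ of size at most $d+1$. Then for every continuous map $f$ from $\R^n$ to a metric space $X$ of dimension at most $d$ there is a point $y\in X$ such that $\{v\in V: y\notin f(C_v)\}$ has rank at most $d$.
\end{theorem}

The bound on the rank is optimal already for the identity of $\R^d$. To see this, take the partition matroid whose classes are the $d$ pairs of opposite facets of a cube, together with any number of further classes that consist of the cube alone.

Partition matroids also give a colored version of Theorem~\ref{thm:overlapHD}, in which the extra fiber is not needed. For $p=q=d+1$ it is the overlap colorful Helly theorem of Holmsen \& Hubard.

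\begin{corollary}[Colored overlap Hadwiger--Debrunner]
Let $p\ge q$ and $(d-1)p<d(q-1)$. Let $F_1,\dots,F_p$ be nonempty families of convex sets in $\R^n$ such that in any choice of one set from each family some $q$ sets have a common point. Then every continuous map from $\R^n$ to a metric space of dimension at most $d$ has $p-q+1$ fibers whose union meets all members of at least $p-d(p-q+1)\ge1$ of the families.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:matroid} with $t=p-q+1$ to the partition matroid with classes $F_1,\dots,F_p$. Every independent set extends to a full choice, and so has deficiency at most $p-q$. The rank of a set is the number of classes that it meets.
\end{proof}

\end{document}
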